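# Volumes of alternating links on surfaces: a two-sided formula and the classification of twist-number bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalfagianni and Purcell showed that twist number does not bound the volume of alternating knots on the genus two Heegaard surface of $S^3$. They asked for which surfaces, in which 3-manifolds, it does. We answer this question. We also identify the missing term. On a Heegaard surface, the volume is comparable to the twist number plus the pants distances from the diagram to the two handlebodies, with constants depending only on the genus.

## 1. Introduction

We use the standing hypotheses of Howie and Purcell [HP]. The 3-manifold $Y$ is compact, connected, orientable and irreducible, and $F$ is a closed connected orientable surface of genus $g$ in its interior. The manifold $N=Y\backslash F$ obtained by cutting along $F$ is irreducible, and $\partial Y$ is incompressible in $N$.

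Let $D\subset F$ be a diagram of a link $K$, with $t(D)$ twist regions.

- $D$ is *cellular* if its complementary regions are discs.
- $D$ is *weakly prime* if every disc in $F$ whose boundary meets $D$ twice meets $D$ in a single arc.
- The *representativity* $r(D)$ is the least number of points in which the boundary of a compressing disc for $F$ meets $D$. It is $\infty$ if $F$ is incompressible.
- $D$ is *weakly generalised alternating* (WGA) if it is alternating, weakly prime and checkerboard colourable, every link component has a crossing, and $r(D)\ge4$.

If $\partial Z$ consists of tori, put $\operatorname{vol}Z=v_{\rm tet}\|Z\|$, where $\|\cdot\|$ is simplicial volume. Otherwise $\operatorname{vol}Z$ is half the volume of the double of $Z$ along its boundary components of genus at least two. For hyperbolic manifolds with totally geodesic boundary and cusps, this is the hyperbolic volume.

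### Previous results

Lackenby [La1] proved that the volume of a classical hyperbolic alternating link is comparable to its twist number.

Suppose that $g\ge1$, and that $N$ is atoroidal and has no essential annulus with both ends on $\partial Y$. Howie and Purcell [HP, Theorem 1.1] proved that a cellular WGA diagram with $r(D)>4$ then gives a hyperbolic link. If $D$ is twist-reduced, they also proved
$$\operatorname{vol}(Y-K)\ge \tfrac12v_{\rm oct}\,\big(t(D)-\chi(F)-\chi(\partial Y)\big).\tag{1}$$

Kalfagianni and Purcell [KP] constructed WGA knots with fixed twist number and unbounded volume on the genus two Heegaard surface of $S^3$. They proved linear upper bounds for $Y=F\times I$ and for Heegaard tori. They asked which pairs $(Y,F)$ admit a linear upper bound on volume or simplicial volume [KP, Question 1.5].

Reid [Re] found unbounded families on incompressible surfaces: a pair of fibres in $F\times S^1$, and a fibre of a mapping torus whose monodromy moves some curve. He also discusses the remaining monodromies.

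### New results

Call $(Y,F)$ *exceptional* if one of the following holds:

- $g=1$;
- $Y=F\times I$ and $F$ is a level surface;
- $F$ is a fibre of a bundle over $S^1$ whose monodromy is trivial, or is the hyperelliptic involution in genus two.

**Theorem A.** *Let $g\ge1$.*

1. *If $(Y,F)$ is exceptional, there is $c=c(Y,F)$ such that $\operatorname{vol}(Y-K)\le c\,t(D)$ for every WGA diagram $D$ on $F$.*
2. *Otherwise, let $D$ be any cellular, weakly prime, checkerboard colourable alternating diagram on $F$. There are homeomorphisms $\varphi_m$ of $F$ such that the diagrams $\varphi_m(D)$ are WGA, $r(\varphi_mD)\to\infty$, and their links satisfy $\operatorname{vol}(Y-K_m)\to\infty$. If $N$ is atoroidal and has no essential annulus with both ends on $\partial Y$, the links $K_m$ are hyperbolic.*

Part 1 is the standard augmentation argument; the new content is part 2. There $D$ can be a knot diagram (Example 3.5), and the crossing and twist numbers are constant. The main theorem of [KP] concerns the case where $Y=S^3$ and $F$ is the genus two Heegaard surface.

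For $g\ge2$, let $d$ be distance in the pants graph of $F$. For a cellular diagram $D$, let $P_D$ be any pants decomposition meeting $D$ in the fewest points. For a handlebody $H$ bounded by $F$, let $\mathcal H(H)$ be the set of pants decompositions containing the boundaries of a family of discs that cut $H$ into solid tori. Write $a\asymp b$ if $C^{-1}b\le a\le Cb$.

**Theorem B.** *Let $Y$ be closed and $g\geq2$. Let $D$ be a twist-reduced cellular WGA diagram with $r(D)>4$.*

1. *If $Y=H_1\cup_FH_2$ is a Heegaard splitting, then*
$$\operatorname{vol}(Y-K)\asymp t(D)+d\big(P_D,\mathcal H(H_1)\big)+d\big(P_D,\mathcal H(H_2)\big).$$
2. *If $F$ is a fibre with monodromy $\theta$, then $\operatorname{vol}(Y-K)\asymp t(D)+d(P_D,\theta P_D)$.*
3. *If $F$ is incompressible, $N$ is atoroidal and acylindrical, and $P_0$ is a fixed pants decomposition, then $\operatorname{vol}(Y-K)\asymp t(D)+d(P_D,P_0)$.*

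*In 1 and 2 the constant depends only on $g$. In 3 it depends on $(Y,F,P_0)$.*

The main step concerns the $\ell^1$ filling norm $\lambda_H(P)$ in $H$ of a standard triangulation of $F$ adapted to $P$. It is defined in Section 2.

**Theorem C.** *For a handlebody $H$ of genus $g\ge2$, we have $\lambda_H(P)+1\asymp d(P,\mathcal H(H))+1$, with constant depending only on $g$.*

The set $\mathcal H(H)$ comes from work of Brock and Souto, who announced a volume formula for closed hyperbolic manifolds with strongly irreducible splittings [So, Theorem 8.4]. That statement motivated Theorem B, but we do not use it. Filling norms of surface cycles are also studied in [BF].

From now on $g\ge2$ unless stated otherwise, and $C$ denotes a constant depending only on $g$, which may change from line to line. We freely use geometrisation. We also use that simplicial volume is subadditive under gluing along tori, and additive when the tori are incompressible [Gr, Th].

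## 2. Pants decompositions and filling norms

Curves always cross graphs transversely and away from vertices.

**Lemma 2.1.** *Let $G\subset F$ be a cellular graph.*

(a) *Some pants decomposition crosses each edge at most $C$ times.*

(b) *If $G$ has at most $m$ edges and an essential simple closed curve $\mu$ crosses it at most $m$ times, then $\mu$ extends to a pants decomposition crossing $G$ at most $Cm$ times.*

(c) *If $P$ and $P'$ each cross $G$ at most $m$ times, then $d(P,P')\le C\log(m+2)$.*

*Proof.* Let $S$ be a compact connected cellulated surface of bounded topological type. Then $S$, minus a disc if it is closed, is a regular neighbourhood of a subgraph of the dual graph. After pruning leaves and ignoring bivalent vertices, there are finitely many such ribbon graphs. Each carries a pants decomposition of $S$ running boundedly often over each edge. This proves (a). For (b), apply the same argument to the pieces of $F\backslash\mu$, cellulated by $G\cup\mu$.

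For (c), the faces are discs, so $i(P,P')\le m^2$. Now use the bound $d(P,P')\le C\log(i(P,P')+2)$ of [LY, Theorem 1.2]. ∎

Chains are real singular chains, with $\ell^1$ norm $|\cdot|$. In a contractible space a cycle $z$ bounds a cone of norm at most $|z|$. In an annulus or a solid torus, every 2-cycle $z$ bounds a chain of norm at most $C|z|$. This is the *uniform boundary condition*, valid for amenable fundamental groups [MM].

A triangulation $\tau$ of an oriented manifold gives a fundamental chain $z_\tau$: replace each simplex by the signed average of its affine parametrisations. Filling solid tori by the uniform boundary condition gives:

**(F)** *If the exterior of a link in $Z$ is triangulated with $n$ tetrahedra, inducing $\tau$ on $\partial Z$, then $Z$ has a relative fundamental cycle of norm at most $Cn$ with boundary $z_\tau$.*

For fundamental cycles $z,z'$ of $F$, put
$$\rho(z,z')=\inf\{|c| : c\in C_3(F),\ \partial c=z-z'\}.$$
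This pseudometric is invariant under orientation-preserving homeomorphisms.

For each of the finitely many topological types of pants decomposition, fix a smooth triangulation in which annular neighbourhoods of the curves are subcomplexes. Its images under orientation-preserving diffeomorphisms are called *standard*. Let $z_P$ be the cycle of a standard triangulation for $P$.

**Lemma 2.2.** (a) *For all choices, $\rho(z_P,z_{P'})\le C\,d(P,P')+C$.*

(b) *If $\tau$ has $n$ triangles and $P$ crosses its 1-skeleton at most $m$ times, then $\rho(z_\tau,z_P)\le C(n+\log(m+2))$.*

*Proof.* (a) An isotopy moves a cycle $z$ by at most $3|z|$. A multitwist about $P$ changes $z_P$ by cycles of bounded norm supported in annuli, so it moves $z_P$ by at most $C$. Multitwists have finite index in the stabiliser of $P$. Hence any two choices of $z_P$ are within $C$. The pants graph has finitely many orbits of edges, and (a) follows.

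(b) The 1-skeleton of $\tau$ contains a graph $\sigma$ without leaves whose complement is one disc. There are finitely many such graphs up to homeomorphism of $F$. So there are a triangulation $\tau'\supset\sigma$ of bounded size and a pants decomposition $P'$ crossing $\sigma$ at most $C$ times, with $\rho(z_{\tau'},z_{P'})\le C$. By Lemma 2.1(c), $d(P,P')\le C\log(m+2)$.

It remains to show $\rho(z_\tau,z_{\tau'})\le Cn$. On each edge of $\sigma$, cone off the difference of the two subdivisions. Cut $F$ along $\sigma$, and correct the lift of $z_\tau-z_{\tau'}$ by these cones. The result is a cycle of norm at most $Cn$ in a disc. It projects to $z_\tau-z_{\tau'}$, since each cone occurs twice with opposite signs. Cone it off in the disc. ∎

Let $Z$ be a compact oriented 3-manifold whose boundary consists of tori and copies of $F$. Define $\lambda_Z(P)$ as the infimum of $|c|$ over relative fundamental cycles $c$ whose boundary on each copy of $F$ is $\pm z_P$. By Lemma 2.2(a), if the number of copies is bounded,
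$$|\lambda_Z(P)-\lambda_Z(P')|\le C\,d(P,P')+C.\tag{2}$$

**Lemma 2.3.** (a) $d(P,P')\le C\rho(z_P,z_{P'})+C$.

(b) *In the setting of Theorem B(3), $d(P,P_0)\le C\lambda_N(P)+c(N,P_0)$.*

*Proof.* Fix a hyperbolic metric for each type of standard triangulation, and transport it to a metric $X_P$. In $X_P$, the curves of $P$ have bounded length and the simplices of $z_P$ are uniformly Lipschitz.

Let $M$ be the quasi-Fuchsian manifold with conformal boundary $X_P\sqcup X_{P'}$. The retraction from the conformal boundary to the boundary of the convex core is uniformly Lipschitz [EM]. It carries the two cycles to a uniformly Lipschitz cycle $a$, of bounded norm, representing the boundary of the core. Since $H_3(M)=0$, every Lipschitz chain bounded by $a$ has signed volume equal to the core volume.

The cycle $a$ bounds a chain of norm at most $\rho(z_P,z_{P'})+C$. Straighten this chain. The geodesic homotopy from $a$ to its straightening has volume at most $C$. Thus the core volume is at most $v_{\rm tet}\,\rho(z_P,z_{P'})+C$.

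By Brock [Br, Theorems 1.1 and 1.2], the core volume, $d_{WP}(X_P,X_{P'})$ and $d(P,P')$ are comparable up to multiplicative and additive constants. This proves (a).

For (b), use the convex cocompact structure on $N$ with conformal boundary $X_P$ on both copies of $F$. The same argument bounds its core volume by $v_{\rm tet}\lambda_N(P)+C$. By [BBB, Theorem C], the core volume is bounded below by a linear function of the Weil–Petersson distance to the structure with totally geodesic boundary. ∎

## 3. Right-angled patterns

In this section $N$ is any compact orientable irreducible 3-manifold. A *pattern* is a 4-valent graph $G$, cellular in a union $\partial_0N$ of boundary components, with faces checkerboard coloured white and shaded. We require that $G$ meet every component of $N$, and that the other boundary components be tori.

- $G$ is *prime* if every curve in $\partial_0N$ that meets $G$ twice and bounds a disc in $N$ also bounds a disc in $\partial_0N$ meeting $G$ in a single arc.
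- $G$ is *admissible* if it is prime, the components of $\partial_0N$ have genus $g$, and the boundary of every compressing disc for $\partial_0N$ meets $G$ more than four times.
- $G$ is *simple* if every disc in $\partial_0N$ whose boundary meets $G$ four times contains at most one vertex.

An admissible pattern has no monogons.

Truncate each vertex, replacing it by a small square. Let $N_s$ be the double of $N$ along the shaded faces. Let $Q(N,G)$ be the double of $N_s$ along the doubled white faces. Then $Q(N,G)$ has torus boundary, including one torus for each vertex. It carries two commuting reflections, whose fixed surfaces we call *mirrors*, and it retracts onto $N$.

**Lemma 3.1.** *Let $G$ be prime. Let $Z$ be obtained from copies of $N$ by gluing the faces of one colour in pairs, edges to edges. Then $Z$ is irreducible, and the surface $R\subset\partial Z$ formed by the faces of the other colour is incompressible.*

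*Proof.* Gluing along discs preserves irreducibility. Suppose $R$ has a compressing disc, and choose one whose boundary crosses the fewest edges. Remove its circles of intersection with the glued faces. Some arc of intersection remains, since faces are discs.

An outermost subdisc lies in one copy of $N$, and its boundary meets $G$ twice. By primeness, its arc on $R$ is parallel, within a face, to a subarc of an edge. Pushing it across that edge reduces the number of crossings, a contradiction. ∎

Thus, for prime $G$, the manifold $Q(N,G)$ is irreducible and its mirrors are incompressible. If $G$ is admissible, each component of $N$ has noncyclic fundamental group. Then no component of $Q(N,G)$ is a solid torus, so its boundary is incompressible.

**Lemma 3.2.** *An admissible pattern $G$ can be changed, by collapsing discs to vertices, into a simple admissible pattern $G'$ with $\|Q(N,G')\|\le\|Q(N,G)\|$.*

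*Proof.* Let $E$ be a disc violating simplicity, and collapse it to get $G_1$. Curves avoiding the new vertex pull back with the same number of crossings, so $G_1$ is admissible.

Push the interior of $E$ into $N$, cutting off a ball $B$. This ball has a pattern $G_E$, in which the pushed-in disc is the square of one extra vertex. A curve in $\partial B$ avoiding that square bounds a disc in $E$. Hence $G_E$ is cellular and prime.

The manifold $Q(B,G_E)$ is irreducible and has at least three boundary tori, so its boundary is incompressible. Therefore $Q(N,G)$ is the union of $Q(N,G_1)$ and $Q(B,G_E)$ along an incompressible torus. This gives $\|Q(N,G_1)\|\le\|Q(N,G)\|$. Repeat; the number of vertices decreases each time. ∎

**Lemma 3.3.** *If $N$ is connected and atoroidal, and $G$ is simple and admissible, then $Q=Q(N,G)$ has a finite-volume hyperbolic metric in which the reflections are isometries.*

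*Proof.* Choose the JSJ tori invariant under the reflections [MS, Theorem 8.6]. They are transverse to the mirrors, because no mirror component is closed. The quotient of such a torus $T$ is an orientable surface in $N$ with right-angled corners and orbifold Euler characteristic zero. There are three possibilities.

- It is a torus. Then it is boundary parallel, since $N$ is atoroidal.
- It is an annulus without corners. Its boundary curves lie in disc faces, so $T$ is compressible.
- It is a disc with four corners. By admissibility and irreducibility, it is parallel to a disc in $\partial_0N$. If that disc contains no vertex, $T$ is compressible. If it contains one vertex, $T$ is boundary parallel.

So there are no JSJ tori.

Suppose $Q$ is Seifert fibred. Simplicity excludes bigons, so every mirror component is a sphere with at least three holes. The mirrors are therefore horizontal, and the fibration is unique up to isotopy. On a vertex torus, the fibre slope is then invariant under the reflections. But the only invariant slopes are the boundary slopes of the mirrors, which contradicts horizontality.

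Thus $Q$ is hyperbolic. The action is conjugate to an isometric one by equivariant geometrisation (Thurston; see [DL]). ∎

In this situation $N$, minus its vertices and boundary tori, becomes a convex chamber $\Omega\subset Q$ with totally geodesic faces. Its volume is $\frac14\operatorname{vol}Q$. The faces are simply connected, so every closed geodesic contained in $\Omega$ lies in its interior.

The next lemma is a version of the Jørgensen–Thurston theorem [Th, KR].

**Lemma 3.4.** *Let $\varepsilon$ be below a universal constant, and let $L$ be the link of closed geodesics in $\Omega$ of length less than $\varepsilon$. The exterior of $L$ in $N$ has a triangulation with at most $c(\varepsilon)\operatorname{vol}\Omega$ tetrahedra whose 1-skeleton contains the truncated pattern.*

*Proof.* Here "bounded" means bounded in terms of $\varepsilon$. Fix a Margulis constant small enough that the thin components of $Q$ have disjoint unit neighbourhoods. Let $\mathcal T$ consist of the cusps and of the tubes with cores shorter than $\varepsilon$. For small $\varepsilon$ these tubes have radius at least 2. The injectivity radius is bounded below on the unit neighbourhood of $Q-\mathcal T$. Choose $\eta$ much smaller than this bound.

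Choose a maximal $\eta$-separated subset of $\partial\mathcal T$. Working in $\mathbb H^3$, enlarge each component of $\mathcal T$ to the convex polyhedral tube or cusp cut out by the tangent planes at these points. Call the result $\mathcal T'$.

Next take the Voronoi cells of a maximal $\eta$-separated subset of $Q-\mathcal T$. There are at most $c(\varepsilon)\operatorname{vol}Q$ of them. Outside $\mathcal T$, each cell lies in an $\eta$-ball, and meets boundedly many other cells and faces of $\mathcal T'$. It meets at most two mirror planes there, since two nearby lifts of the same reflection would give a covering transformation of small displacement.

Cutting along these planes divides $\Omega-\operatorname{int}\mathcal T'$ into at most $c(\varepsilon)\operatorname{vol}\Omega$ convex polyhedra, each with boundedly many faces and neighbours. Subdivide their faces compatibly and cone to obtain a triangulation.

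Finally consider the components of $\Omega\cap\mathcal T'$. Those missing the mirrors are neighbourhoods of components of $L$ or of torus ends; discard them. A tube or cusp meeting a mirror is invariant under that reflection. So each remaining component is a product neighbourhood of an ideal vertex or a convex ball. Discard the former. Triangulate each ball by coning first its faces in the mirrors and then its boundary. This multiplies the number of tetrahedra by a bounded factor. ∎

**Example 3.5.** Make pairs of pants from a front and a back regular right-angled hexagon. Glue $2g-2$ of them along a connected bipartite trivalent graph, fronts to fronts. This gives a checkerboard coloured cellular graph on $F$, whose lift to $\mathbb H^2$ is a union of complete geodesics.

A disc containing a vertex meets at least two of these geodesics, and a disc containing two vertices meets at least three. So the graph is weakly prime and simple. Replacing suitable vertices by twists of two crossings joins all link components into one. This gives a knot diagram as in Theorem A(2).

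## 4. Link volume and the filling norm

In this section $\partial Y$ consists of tori, and $X$ is the exterior of $K$. We use only the irreducibility of $N$, not that of $Y$. We also allow $Y$ to contain two disjoint copies of $(F,D)$, in which case we cut along both.

For a properly embedded surface $S\subset Z$, let $D_S(Z)$ be the double of $Z\backslash S$ along the copies of $S$.

**Lemma 4.1.** *Let $Z$ be compact, orientable and irreducible, with incompressible torus boundary. If $S$ is a two-sided essential surface without closed components, then $\|D_S(Z)\|\le2\|Z\|$.*

*Proof.* For hyperbolic $Z$ this is the theorem of Agol, Storm and Thurston [AST, Theorem 9.1]. For Seifert fibred $Z$, the surface is horizontal or vertical, so $D_S(Z)$ is Seifert fibred.

In general, isotope $S$ to meet the JSJ tori minimally. It then meets each piece $Z_j$ in an essential surface $S_j$. The manifold $D_S(Z)$ is a union of the $D_{S_j}(Z_j)$ along tori. Use subadditivity for $D_S(Z)$ and additivity for $Z$. ∎

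Cut $N$ along a maximal family of disjoint, nonparallel essential tori. Call a resulting component that contains a copy of $F$ a *main piece*. Main pieces are irreducible and atoroidal.

**Proposition 4.2.** *If $D$ is cellular and WGA with $r(D)>4$, then $\lambda_{N_0}(P_D)\le C\|X\|$ for every main piece $N_0$.*

*Proof.* The copies of $D$ form an admissible pattern on $N$. By the chunk decomposition [HP, §3.1], which is a local construction near $F$, the manifold $X$ is obtained from the truncated $N$ as follows. Each face is glued to the corresponding face on the other side of $F$, by a one-step rotation. The shaded faces form a checkerboard surface $\Sigma$, and $X\backslash\Sigma$ is $N$ with only its white faces glued.

Let $Z$ be the double of $X\backslash\Sigma$ along the shaded faces. Equivalently, $Z$ is $N_s$ with its doubled white faces glued in pairs. Let $W\subset Z$ be the resulting two-sided surface, so that $D_W(Z)=Q(N,D)$. Let $\widetilde\Sigma$ be the frontier of a regular neighbourhood of $\Sigma$. Then $D_{\widetilde\Sigma}(X)$ is the disjoint union of $Z$ and a circle bundle.

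By Lemma 3.1, $X$ and $Z$ are irreducible, and $\widetilde\Sigma$ and $W$ are incompressible. Neither surface has a disc component, since there are no monogons. All their complementary components have noncyclic fundamental group. Hence $X$ and $Z$ have incompressible boundary, and neither surface has a boundary-parallel annulus component. Both surfaces are therefore essential. Lemma 4.1 gives
$$\|Q(N,D)\|\le2\|Z\|\le4\|X\|.$$

Essential tori of $N$ remain incompressible in $Q(N,D)$, which retracts onto $N$. Thus $\|Q(N_0,D)\|\le4\|X\|$.

Apply Lemmas 3.2–3.4 with a fixed $\varepsilon$. We obtain a triangulation of a link exterior in $N_0$ with $n\le C\|X\|$ tetrahedra, whose 1-skeleton contains the truncated collapsed pattern.

On each copy of $F$, choose $P'$ crossing the induced triangulation $\tau$ at most $Cn$ times. Push $P'$ off the squares and undo the collapses. It then crosses $D$ at most $Cn$ times, and hence so does $P_D$. Lemmas 2.1(c) and 2.2 give $\rho(z_\tau,z_{P_D})\le Cn$. Now apply (F). ∎

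**Proposition 4.3.** *For every WGA diagram $D$ there is $P$ with $\|X\|\le\lambda_N(P)+C\,t(D)$. If $D$ is cellular, we may take $P=P_D$. If $g=1$, then $\|X\|\le\|N\|+C\,t(D)$.*

*Proof.* We follow the augmentation argument of [La1, KP]. Put $t=t(D)$. Enclose each twist region in a disc, opening any closed chain at one bigon. Regard these discs as the vertices of a graph, and add at most $Ct$ edges to make that graph cellular.

In $F\times I$, drill out $K$ and a crossing circle around each twist region. Removing full twists shows that the part over each disc is one of finitely many standard blocks. The parts over edges are also standard, and those over faces are prisms. So the drilled manifold has a triangulation with at most $Ct$ tetrahedra.

By (F), the exterior of $K$ in $F\times I$ has a relative fundamental cycle of norm at most $Ct$, whose boundary is given by this triangulation. For $g=1$, finish by subadditivity.

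For $g\ge2$, Lemma 2.1(a) gives $P$ avoiding the discs and crossing the graph at most $Ct$ times. It can be drawn to cross the two boundary triangulations at most $Ct^2$ times. By Lemma 2.2(b), we can change the boundary cycles to $\pm z_P$ at cost $Ct$. Add a cycle nearly realising $\lambda_N(P)$.

If $D$ is cellular, both $P$ and $P_D$ cross $D$ at most $Ct$ times. Lemma 2.1(c) and (2) then let us replace $P$ by $P_D$. ∎

## 5. Handlebodies

Let $H$ be a handlebody with boundary $F$. A *meridian* is an essential curve on $F$ that bounds a disc in $H$.

**Proposition 5.1.** *Every $P$ is within distance $C(\lambda_H(P)+1)$ of a pants decomposition containing a meridian.*

Normal surface theory finds compressing discs of exponential size, and pants distance is at most logarithmic in intersection number. The difficulty is that volume controls a triangulation only after the short geodesics are drilled out. We will absorb the obstructing geodesics into a collar of $F$. Compare Souto's theorem that short geodesics in handlebodies are unknotted (see [So]).

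### 5.1. Topological tools

Let $X$ be a compact orientable irreducible 3-manifold triangulated with $n$ tetrahedra. We use three standard facts.

**(N1)** A fundamental normal surface has at most $2^{Cn}$ normal discs [HLP].

**(N2)** If $\partial X$ is compressible, some compressing disc is fundamental [Mat, §4.1].

**(N3)** Suppose $\partial X$ is incompressible. Let $S$ be a connected two-sided essential normal surface of least weight in its isotopy class, written as a sum of fundamental surfaces. Then no summand is a sphere, projective plane or disc, and every torus summand is essential. See [JO] and [Mat, Theorem 4.1.36 and Proposition 6.3.21].

The next lemma uses the idea of the parallelity bundle [La2].

**Lemma 5.2.** *Let $S\subset X$ be a normal annulus or a closed orientable normal surface of genus $g$. Give $\partial(X\backslash S)$ the cell structure formed by normal discs and pieces of boundary triangles. Then $X\backslash S$ has a triangulation with at most $Cn$ tetrahedra such that any curve system crossing the old boundary 1-skeleton $m$ times can be isotoped to cross the new one at most $Cnm$ times.*

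*Proof.* The surface cuts the tetrahedra into cells. Call a cell between adjacent parallel normal discs a *slab*. At most $6n$ cells are not slabs, and each has boundedly many faces.

Glue the slabs along their common vertical faces. This gives an $I$-bundle over a compact surface $B$ tiled by polygons. Its horizontal boundary double covers $B$. It is obtained from two copies of $S$ by deleting at most $Cn$ discs and separating the pinch points so created. Hence $B$ has at most $Cn$ components, and the absolute values of their Euler characteristics sum to at most $Cn$.

Call an edge of $\partial B$ *attaching* if the face over it meets a non-slab. There are at most $Cn$ attaching edges. The faces over the other edges of $\partial B$ lie in $\partial X$.

In each component of $B$, choose a subgraph of the 1-skeleton that has no leaves, contains the boundary, and has a single disc as complement. Erase all bivalent vertices except the endpoints of attaching edges, keeping at least one vertex in each component. The Euler characteristic bound shows that these graphs have at most $Cn$ edges in total.

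Replace the slabs by the prisms over the new polygons. The attaching faces are unchanged, so this is a cell decomposition of $X\backslash S$, with at most $Cn$ incidences of cells. Three barycentric subdivisions give the triangulation.

Before subdivision, the new boundary 1-skeleton is contained in the old one. An arc across a new 2-cell can be drawn to cross the subdivision at most $Cn$ times. ∎

**Lemma 5.3.** *Let $F$ be a compressible boundary component of an irreducible 3-manifold. Every incompressible annulus $A$ that is not boundary parallel is disjoint from some compressing disc for $F$.*

*Proof.* Choose a compressing disc meeting $A$ minimally. The usual surgeries exclude circles of intersection and arcs inessential in $A$. If an arc remains, an outermost subdisc boundary-compresses $A$. The result is a disc with boundary on $F$, which can be pushed off $A$. It is essential, since otherwise $A$ would be compressible or boundary parallel. ∎

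### 5.2. Drilling short geodesics

Let $G$ be a simple admissible pattern on $H$, with chamber $\Omega$. Let $M\cong\operatorname{int}H$ be the complete hyperbolic manifold containing $\Omega$ with the same fundamental group. It is convex cocompact, since the ideal vertices of $\Omega$ can be cut off by planes.

Let $L$ be as in Lemma 3.4. For a sublink $J\subset L$, let $X_J$ be its exterior in $H$. Let $T_c$ be the torus around a component $c$.

**Lemma 5.4.** *There is $\varepsilon=\varepsilon(g)$ for which the following hold.*

(a) *$X_J$ is irreducible and atoroidal, and its boundary tori are incompressible. No annulus joins essential curves on distinct tori, and no Möbius band has essential boundary on a torus.*

(b) *Suppose $J'\subset J$, and $F$ is incompressible in $X_J$ but compressible in $X_{J'}$. Then $X_J$ contains an essential annulus joining $F$ to $T_c$ for some $c\subset J-J'$.*

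*Proof.* We use a drilled metric as in [Ag]. The argument for (b) is in the spirit of [Ba].

Extend $\sinh r$ and $\cosh r$ from $r\ge1$ to positive functions $f,h$ on $\mathbb R$. We require that they have positive first and second derivatives, and are multiples of $e^r$ for $r\ll0$. To arrange this, extend $u=f/f'$ to a positive function with $u'<1$ and with $u=1$ for $r\ll0$, and do the same for $h$.

In cylindrical coordinates about each component of $J$, use the metric
$$dr^2+f(r)^2d\vartheta^2+h(r)^2ds^2 .$$
Its curvature operator is diagonal, with entries $-f''/f$, $-h''/h$ and $-f'h'/(fh)$. So we obtain a complete metric on $M_J=M-J$ whose curvature lies between two universal negative constants. It agrees with the metric of $M$ where $r\ge1$.

The only cusps are the drilled tubes, and their groups form a malnormal family. This gives (a).

For (b), let $\mu\subset F$ be an essential simple closed curve bounding a disc in $X_{J'}$. It is nontrivial in $M_J$. We claim that some essential loop on $F$ is homotopic in $X_J$ into $T_c$, with $c\subset J-J'$.

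If $\mu$ is homotopic into a cusp, that cusp belongs to $J-J'$, because the tori of $X_{J'}$ are incompressible.

Otherwise $\mu$ has a geodesic representative $\mu^*$ in $M_J$. It passes through a point $x$ with $r\le1$ in the tube of some $c\subset J-J'$. If it did not, it would be a null-homotopic closed geodesic in $M_{J'}$.

Take a one-vertex triangulation of $F$ with $\mu$ as an edge. Realise it as a simplicial ruled surface, with that edge mapped to $\mu^*$ [Bo, §1; Ca, §3]. The induced metric has curvature at most a universal negative constant, and cone angle at least $2\pi$. By Gauss–Bonnet and the area growth of embedded discs, every point lies on an essential loop of length at most some $\ell(g)$.

Choose $\varepsilon$ so small that the disjoint Margulis tubes about $L$ have radius greater than $1+\ell(g)$. Then the loop through $x$ stays in the drilled tube of $c$, which proves the claim. The annulus theorem [Ja, Chapter VIII] now gives an embedded essential annulus joining $F$ to $T_c$. ∎

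### 5.3. Proof of Proposition 5.1

**Step 1: a triangulation.** There are finitely many types of $P$. So we can choose a copy $G$ of the hexagonal pattern of Example 3.5 that crosses $P$ at most $C$ times. We can also choose a triangulation $\tau_G$ of bounded size, containing the truncated pattern, with $\rho(z_{\tau_G},z_P)\le C$.

If some meridian crosses $G$ at most four times, Lemma 2.1 finishes the proof. Otherwise $G$ is simple and admissible on $H$. Four signed copies of a filling of $z_{\tau_G}$ form a relative fundamental cycle of $Q(H,G)$. Hence $\operatorname{vol}\Omega\le C(\lambda_H(P)+1)$.

Take $\varepsilon$ as in Lemma 5.4. By Lemma 3.4, $X=X_L$ has a triangulation with
$$n\le C(\lambda_H(P)+1)$$
tetrahedra.

Call a curve system *short* for a cell structure if it crosses the 1-skeleton at most $2^{Cn}$ times. Call two pants decompositions *close* if their distance is at most $Cn$. All cell structures below have at most $2^{Cn}$ edges. By Lemma 2.1, for each of them:

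- short pants decompositions exist;
- a short essential curve extends to a short pants decomposition;
- any two short pants decompositions are close.

Choose $P_0$ short for the triangulation of $F\subset\partial X$. Both $P$ and $P_0$ are short for $G$, so they are close.

If $F$ is compressible in $X$, then (N1) and (N2) give a short meridian, and we are done. Assume that $F$ is incompressible in $X$.

**Step 2: a collar.** Choose a maximal sublink $J_*\subsetneq L$ such that $F$ is compressible in $X_{J_*}$. One exists because $X_\emptyset=H$.

Let $J\supsetneq J_*$. Let $A\subset X_J$ be any essential annulus joining $F$ to $T_c$, where $c\subset J-J_*$. Such an annulus exists by Lemma 5.4(b). Let $\Delta$ be the number of times its boundary on $T_c$ winds along $c$.

We claim that $\Delta\le1$. Otherwise let $U\subset X_{J_*}$ be a regular neighbourhood of the union of $A$ and the tube about $c$. It is a solid torus, and its frontier is an annulus winding $\Delta\ge2$ times along it. This frontier is incompressible, since $c$ has infinite order in $\pi_1H$. It is not boundary parallel, since the region of parallelism would have to be $U$.

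By Lemma 5.3, some compressing disc for $F$ misses the frontier. It cannot lie in $U$, because $U\cap F$ is an incompressible annulus. So it lies in $X_{J_*\cup c}$, contradicting maximality. This proves the claim.

If $\Delta=0$, then $A$ caps off to a compressing disc in $X_{J-c}$, which forces $J-c=J_*$. Thus $\Delta=1$ whenever $J-J_*$ has at least two components.

Start with $J=L$. We maintain a collar $R$ of $F$ in $X_J$ whose interior contains the tubes about $L-J$. The closure of $X_J-R$ is a copy of $X_J$. So it contains an annulus $A$ as above, starting on the inner boundary of $R$. If $\Delta=1$, adding to $R$ a neighbourhood of $A$ and of the tube about $c$ gives a collar of $F$ in $X_{J-c}$.

Continue until $J=J_*\cup c$ for a single component $c$. The inner boundary $F'$ of $R$ then cuts $X$ into two parts:

- the exterior $W$ of a link in $R\cong F\times I$;
- a manifold $X'\cong X_{J_*\cup c}$.

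We identify $F'$ with $F$ through $R$. The surface $F'$ is incompressible in $X_{J_*\cup c}$, and hence in $X$.

**Step 3: crossing the collar.** If the link in $R$ is empty, take $X'=X$ and $P_1=P_0$.

Otherwise $F'$ is essential in $X$. Make it normal and of least weight. Its fundamental summands are closed surfaces in a handlebody, so they are orientable. By (N3) and atoroidality, each has genus at least two. There are therefore at most $g-1$ summands, and $F'$ has at most $2^{Cn}$ normal discs.

Choose $P_1$ short for this cell structure on $F'$. Lemma 5.2 triangulates $W$ and $X'$ with at most $Cn$ tetrahedra. In these triangulations, $P_0$ is short on $F$, and $P_1$ is short on both copies of $F'$.

Apply (F) to $W\subset R$ and project to $F$. Together with Lemma 2.2(b), this gives $\rho(z_{P_0},z_{P_1})\le Cn$. By Lemma 2.3(a), $P_0$ and $P_1$ are close.

**Step 4: the last annulus.** The manifold $X'$ has incompressible boundary and contains an essential annulus from $F'$ to $T_c$. Write a least-weight representative as a sum of fundamental surfaces. By (N3), every summand has Euler characteristic zero.

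Some summand $A$ has nonzero boundary class in $H_1(T_c;\mathbb Z/2)$. It therefore has exactly one essential boundary curve on $T_c$. By Lemma 5.4(a), $A$ is an essential annulus joining $T_c$ to a curve $\alpha\subset F'$. By (N1), $\alpha$ is short. Extend it to a short pants decomposition $P_2$, which is close to $P_1$.

By Step 2, this annulus has $\Delta\le1$. If $\Delta=0$, then $\alpha$ is a meridian and we are done.

If $\Delta=1$, enlarge the collar once more using $A$. Its complement is $X''=X'\backslash A\cong X_{J_*}$. Its inner boundary $F''$ is obtained from $F'$ by isotoping an annular neighbourhood of $\alpha$ across the tube about $c$.

Push $\alpha$ to one side, so that $P_2$ lies on $F''$. Lemma 5.2 triangulates $X''$ with at most $Cn$ tetrahedra, and $P_2$ remains short. The surface $F''$ is compressible in $X''$, and the boundary tori are not. So (N1) and (N2) give a short meridian on $F''$. Extend it to a short pants decomposition $P_3$, which is close to $P_2$.

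Altogether $d(P,P_3)\le Cn\le C(\lambda_H(P)+1)$. ∎

### 5.4. Proof of Theorem C

Suppose $P\in\mathcal H(H)$. Triangulate the cutting discs by coning. This writes $z_P$ as a sum of cycles of bounded norm in solid tori, so $\lambda_H(P)\le C$. By (2), $\lambda_H(P)\le C\,d(P,\mathcal H(H))+C$ for every $P$.

For the reverse inequality, use induction on $g$. Put $\Lambda=\lambda_H(P)+1$. Proposition 5.1 gives $P'$ containing a meridian $\mu$, with $d(P,P')\le C\Lambda$.

We may assume that $\mu$ separates. Indeed, the boundary of a one-holed torus containing a nonseparating meridian is a separating meridian. Since there are finitely many types of pairs $(P',\mu)$, we can introduce such a curve in at most $C$ moves. By (2), $\lambda_H(P')\le C\Lambda$.

A disc $E$ bounded by $\mu$ splits $H$ into handlebodies $H_1,H_2$, with $\partial H_i=F_i\cup E$. If $H_i$ is a solid torus, nothing need be done on $F_i$. Otherwise $P'|_{F_i}$ determines a pants decomposition $P_i$ of $\partial H_i$, by merging the two curves that become parallel.

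Retract $H$ onto $H_i$, sending the other handlebody into $E$. The image of $z_{P'}$ differs from the cycle of a bounded triangulation of $\partial H_i$ by a cycle of bounded norm in $E$. That triangulation is obtained by coning off the triangulation of $F_i$, and $P_i$ crosses it boundedly often. By Lemma 2.2(b),
$$\lambda_{H_i}(P_i)\le\lambda_H(P')+C\le C\Lambda .$$
By induction, a path of length at most $C\Lambda$ joins $P_i$ to $\mathcal H(H_i)$.

This path lifts to $F_i$ with bounded stretch. To see this, note that every pants decomposition of $\partial H_i$ has a lift. Moreover, up to homeomorphism of $F_i$, there are finitely many pairs consisting of a pants decomposition of $F_i$ and an elementary move on its image, because twists about the image curves lift.

Lifts of meridians of $H_i$ are meridians of $H$. Performing the lifted paths on $F_1$ and $F_2$, and keeping $\mu$, takes $P'$ into $\mathcal H(H)$ in at most $C\Lambda$ moves. ∎

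## 6. Proofs of Theorems A and B

### Proof of Theorem B

In each case $N$ is atoroidal. Inequality (1) and Propositions 4.2 and 4.3 give
$$\operatorname{vol}(Y-K)\asymp t(D)+\lambda_N(P_D).$$
Additive constants can be absorbed, since $t(D)\ge1$.

In case 1, $\lambda_N=\lambda_{H_1}+\lambda_{H_2}$, and Theorem C applies. In case 2, $\lambda_N(P)$ differs from $\rho(z_P,z_{\theta P})$ by at most $C$, and Lemmas 2.2(a) and 2.3(a) apply. In case 3, use (2) and Lemma 2.3(b). ∎

### Proof of Theorem A

If $\partial Y$ has components of genus at least two, double $Y$ along them, together with $F$ and $K$. Otherwise leave $Y$ unchanged. Let $\widehat N$ be the result cut along the copies of $F$. It is irreducible, and representativity is unchanged, because $\partial Y$ is incompressible in $N$. So Section 4 applies.

**Part 1.** For $g=1$, use Proposition 4.3. In the other exceptional cases, $\widehat N$ is a union of products whose ends are identified with $F$ by maps that agree on isotopy classes of curves. Thus $\lambda_{\widehat N}(P)\le C$ for all $P$, and Proposition 4.3 applies again.

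**Part 2.** Some component of $N$ is not a product with one end in $\partial Y$. Let $N_0$ be a main piece in the corresponding component of $\widehat N$.

Suppose $N_0$ is an $I$-bundle over a closed surface. It has no torus boundary, so it is a whole component of $\widehat N$. It is not a double: the doubling surface would be boundary parallel, contrary to our choice of component. So either $N_0$ is a twisted $I$-bundle, or $F$ is a fibre.

In this case let $\theta$ be the orientation-reversing covering involution or the monodromy, respectively. The only nontrivial mapping class, orientation-preserving or not, that fixes every curve is the genus two hyperelliptic involution. Since $(Y,F)$ is not exceptional, $\theta$ acts nontrivially on $\mathcal{PML}(F)$.

*Choosing a generic pants decomposition.* Fix pants decompositions $A,B$ with no common curve. Let $\mathcal D$ be the set of curves that compress on either side of $F$. It lies in the union of the disc sets of two handlebodies, so its closure in $\mathcal{PML}(F)$ is nowhere dense [Mas].

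Choose a pseudo-Anosov $h$ whose attracting lamination lies outside this closure and, in the $I$-bundle case, is not fixed by $\theta$. By the Kobayashi–Hempel argument [He, §2], the curve-graph distance from $h^kA$ to $\mathcal D$ tends to infinity. So does its distance to any bounded set.

Put $\psi=h^k$. We claim that, for large $k$, no essential annulus in $N_0$ has its boundary in the tori and the copies of $\psi A$.

In the $I$-bundle case, essential annuli are vertical. The multicurves $\psi A$ and $\theta\psi A$ share no curve, since their curves converge to different laminations. The claim follows.

In the other case there are three kinds of essential annuli.

- An annulus with both ends on tori would make the atoroidal manifold $N_0$ Seifert fibred. This is impossible, since $N_0$ has a boundary component of genus $g$.
- An annulus meeting a compressible copy of $F$ meets it in a curve within distance one of $\mathcal D$, by Lemma 5.3.
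- The remaining annuli can be isotoped into the characteristic submanifold of $N_0$ relative to its incompressible boundary components [Ja, Chapter IX]. Since $N_0$ is not an $I$-bundle, this meets each copy of $F$ in a proper subsurface. The resulting curves form a bounded set in the curve graph.

This proves the claim.

By Thurston's hyperbolisation theorem, $N_0$ has a hyperbolic structure in which the copies of $\psi A$ are cusps and the complementary pants are totally geodesic. The same holds for the block $F\times I$ with $\psi A$ on one end and $\psi B$ on the other. Its volume $v>0$ does not depend on $\psi$.

*Producing large volume.* We now use layered twisting, as in [KP, Re]. Fix $m$. Attach to each copy of $F$ in $\partial N_0$ a stack of $2m$ blocks, alternately reversed, glued isometrically along the pants. The result is hyperbolic, with volume at least $2mv$. Topologically it is $N_0$ minus level copies of $\psi A$ and $\psi B$, with $\psi A$ marked on its boundary.

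Perform $\pm1/n$ filling on the level curves, choosing signs to give the same twists on every copy of $F$. This recovers $N_0$, with boundary marking $\varphi_mA$, where
$$\varphi_m=\psi\,(T_A^nT_B^n)^m$$
and $T_A,T_B$ are the multitwists.

Apply Thurston's Dehn filling theorem [Th] to the double. For large $n$, the double of $N_0$ along the pants complementary to $\varphi_mA$ has volume at least $2mv$. Doubling relative fundamental cycles bounds that volume above by $2v_{\rm tet}\lambda_{N_0}(\varphi_mA)$. Hence
$$\lambda_{N_0}(\varphi_mA)\ge mv/v_{\rm tet}.\tag{3}$$

*Ensuring large representativity.* For curves $a\in A$ and $b\in B$, the map $T_A^nT_B^n$ moves $a$ in the curve graph by at most twice the distance from $a$ to $b$. So the distance from $\psi A$ to $\varphi_mA$ is bounded in terms of $m$, independently of $k$ and $n$.

A curve meeting $\varphi_mD$ at most $m+4$ times has intersection number with $\varphi_mA$ bounded in terms of $m$, $A$ and $D$. It therefore lies within a distance of $\psi A$ that is independent of $k$ and $n$.

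Given $m$, first choose $k$ so large that no such curve lies in $\mathcal D$. Then choose $n$ so that (3) holds. The diagram $\varphi_mD$ is then cellular and WGA, with $r(\varphi_mD)>m+4$.

Finally, we may take $P_{\varphi_mD}=\varphi_mP_D$. Its pants distance from $\varphi_mA$ is the constant $d(P_D,A)$. By (2), (3) and Proposition 4.2, $\operatorname{vol}(Y-K_m)\to\infty$. The hyperbolicity assertion follows from [HP, Theorem 1.1]. ∎
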